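\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\mis}{\mathsf{MIS}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}
\newmdenv[backgroundcolor=gray!20,hidealllines=true]{graybox}

\title{Counting Before Gathering:\\ A Short Proof of Fast $\mis$ on Trees in Low-Memory $\mpc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Fischer, and Uitto showed that a \emph{Maximal Independent Set ($\mis$)} of an $n$-node tree can be found in $O(\log^3\log n)$ rounds of \emph{Massively Parallel Computation ($\mpc$)}, with $\tO(n^{\eps})$ memory per machine and $\tO(n)$ memory in total. Later work lowered the round complexity to $O(\log\log n)$. Much of the effort in these proofs goes into collecting neighborhoods without running out of memory.

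We give a short proof of the $O(\log\log n)$ bound that uses only sorting and prefix sums as black boxes. It rests on one observation. Orient every edge of a forest toward the side that has more nodes within distance $r$, and delete all nodes of out-degree at most one. Then the $r$-hop neighborhoods of the remaining nodes have total size at most $2(r+1)n$, so all of them can be stored in full.
\end{abstract}

\section{Introduction}

\paragraph{Massively Parallel Computation}
The $\mpc$ model \cite{KSV10,GSZ11} has $M$ machines, each storing $S$ words of $O(\log n)$ bits. In one round, a machine computes on its data and then sends and receives at most $S$ words. A graph is given as a list of nodes, which have unique one-word identifiers, and a list of edges. We are interested in the following regime.

\begin{graybox}
\textbf{$\mis$ on Trees with Low Memory:}

\noindent An $n$-node tree is spread over $M=\tO(n^{1-\eps})$ machines with memory $S=\tO(n^{\eps})$, where $0<\eps<1$ and $\tO$ suppresses powers of $\log n$. The task is to mark an independent set such that every unmarked node has a marked neighbor.
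\end{graybox}

\paragraph{Related Work}
Brandt, Fischer, and Uitto \cite{BFU21} solve this problem w.h.p.\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c\ge1$ of our choice. Logarithms are to base $2$.} in $O(\log^3\log n)$ rounds, and in $O(\log^2\log n)$ rounds if $\tO(n^{1-\eps/3})$ machines are available. Behnezhad et al.\ \cite{BBD19} obtain $O(\log^2\log n)$ rounds without the extra machines, and Ghaffari, Grunau, and Jin \cite{GGJ20} obtain $O(\log\log n)$; both results extend to graphs of low arboricity. Deterministic algorithms are due to Latypov and Uitto \cite{LU21}, with $O(\log^2\log n)$ rounds, and to Fischer, Giliberti, and Grunau \cite{FGG23} and Grunau et al.\ \cite{GLM23}, with $O(\log\log n)$ rounds. Simplifying this line of work was an explicit aim of \cite{GLM23}.

\subsection{Difficulties in the Known Proofs}

The common tool is \emph{graph exponentiation} \cite{LW10}: nodes that know their $r$-hop neighborhoods combine them into $2r$-hop neighborhoods. Already on a star, one such step takes quadratic memory. Three ways around this have been used.

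\paragraph{Degree Reduction}
The algorithms of \cite{BFU21,BBD19,GGJ20} lower the maximum degree in phases, each with its own exponentiation and memory analysis. They then call a separate algorithm for low degrees, based on \cite{Gha16}. To reach $O(\log\log n)$ rounds, the phases are pipelined.

\paragraph{Rooting}
A random bipartition of the nodes leaves trees of diameter $O(\log n)$, which are easy to color once they are rooted \cite{GGJ20}. This reduction is short, but the rooting is not. It takes a general connectivity algorithm as in \cite{GGJ20}, or per-node memory budgets that grow over $O(\log\log n)$ restarts as in \cite{BFU21}, or the \emph{balanced exponentiation} of Balliu et al.\ \cite{BLM23}.

\paragraph{Layering from Partial Views}
The algorithms of \cite{LU21,GLM23,GG25} simulate a peeling process in the style of Barenboim and Elkin \cite{BE10} on whatever part of its neighborhood each node could afford to collect. The partial results are then merged.

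\medskip
On the last two routes, some nodes get stuck or see only some directions, and one has to prove progress in spite of them. This does not happen in our algorithm. After every phase, all remaining nodes have their complete neighborhoods stored, all to the same radius.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, possibly depending on $n$. Then $M=\tO(n^{1-\eps})$ machines with memory $S=\tO(n^{\eps})$ suffice to find an $\mis$ of any $n$-node forest w.h.p.\ in $O(\frac1\eps\log\log n)$ rounds.
\end{theorem}

This contains both main theorems of \cite{BFU21}, as well as their corollary for subpolynomial memory. There is no assumption on the maximum degree. Our contribution is the proof, which needs no degree reduction, shattering, connectivity algorithm, or memory budgets.

A small variation, not needed for Theorem~\ref{thm:main}, also recovers the deterministic $\mis$ result of \cite{GLM23}.

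\begin{theorem}\label{thm:det}
For constant $0<\eps<1$, an $\mis$ of any $n$-node forest can be found deterministically in $O(\log\log n)$ rounds with $M=O(n^{1-\eps})$ and $S=O(n^{\eps})$.
\end{theorem}

\subsection{Our Approach in a Nutshell}

A proper coloring with $O(\log\log n)$ colors gives an $\mis$ in as many steps. We can therefore afford to set aside one easily colored \emph{layer} of nodes each time we double the radius.

\paragraph{Count, Peel, Gather}
Suppose that all paths of length at most $r$ are stored. There may be too many paths of length at most $2r$ to store, but we can \emph{count} them. Every edge points to the side with the larger count, and we \emph{peel} off the nodes with at most one outgoing edge. They form a rooted forest, which is the next layer. The nodes that remain have few paths of length at most $2r$, so we \emph{gather} all of these and repeat.

\paragraph{Origin of the Ideas}
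The random bipartition is from \cite{GGJ20}, and its analysis is a union bound that already appears in \cite{BFU21}. Closest to our argument is balanced exponentiation \cite{BLM23,GLM23}, which probes the sizes of directions before exploring them and charges the memory of a node to its descendants. A related charging is used in \cite{BFU21}, and computing beyond the stored radius resembles the blind coordination of \cite{BBD19}. Pruning once per doubling, at the price of a factor $\log\log n$ in the number of colors, is an idea of Ghaffari and Grunau \cite{GG25}, refined in \cite{MPS26}. What we believe to be new is the peeling rule together with Lemma~\ref{lem:peel}~a), which makes any cap on the exponentiation unnecessary.

\section{Algorithm Overview and Roadmap}\label{sec:overview}

We state two lemmas and derive Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:peel} and~\ref{sec:double}, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}.

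\paragraph{Basic Operations}
All our data are lists of $\tO(n)$ records of $O(\log n)$ words, spread evenly over the machines. We rely on the following standard result.

\begin{fact}[\cite{Goo99,GSZ11}]\label{fact:sort}
Let $N\ge b\ge2$. On $O(N/b)$ machines with room for $O(b)$ records each, one can sort $N$ records, and compute their prefix sums under any associative operation, deterministically in $O(\log N/\log b)$ rounds.
\end{fact}

With $b=\lceil n^{\eps}\rceil$, this takes $O(1/\eps)$ rounds within the resources of Theorem~\ref{thm:main}. We call a constant number of such operations a \emph{step}. In one step we can sum values grouped by a key. We can also answer $\tO(n)$ \emph{lookups} in a sorted list, each asking for the last record whose key is at most a given one: sort the queries into the list, and let a prefix operation carry the latest record forward. In particular, every node can sum over its neighbors in one step. The edges of a node never have to fit on one machine.

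\paragraph{Paths and Peeling}
A \emph{path} is a sequence of distinct nodes in which consecutive nodes are adjacent. Its length $|P|$ is its number of edges, so a single node is a path of length $0$. For a forest $F$, let $\cP_r(F)$ be the set of its paths of length at most $r$. For adjacent nodes $u$ and $v$, let
\[
\cP_r(u,v)=\{P\in\cP_r(F): P\text{ starts at $v$ and avoids $u$}\},\qquad s_r(u,v)=|\cP_r(u,v)|.
\]
Thus $s_r(u,v)$ counts the nodes on $v$'s side of the edge $uv$ that are within distance $r$ of $v$.

\begin{graybox}
\textbf{Peeling $F$ at Radius $r$:}

\noindent Orient each edge as $u\to v$ so that $s_r(u,v)\ge s_r(v,u)$, breaking ties by identifiers. Then delete, simultaneously, all nodes of out-degree at most one.
\end{graybox}

\begin{lemma}[Peeling]\label{lem:peel}
Let $F'$ be obtained by peeling a forest $F$ at radius $r$.
\begin{enumerate}[a)]
\item We have $|\cP_r(F')|\le 2(r+1)\,|V(F)|$.
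\item If $F$ has no path longer than $r$, then $F'$ is empty.
\end{enumerate}
\end{lemma}

\begin{lemma}[Doubling]\label{lem:double}
Let $F$ be a forest with at most $n$ nodes, let $1\le r=O(\log n)$, and suppose that $\cP_r(F)$ is given as a list of $\tO(n)$ paths. In one step, we can
\begin{enumerate}[a)]
\item compute $s_{2r}(u,v)$ for all adjacent $u,v$, and
\item list $\cP_{2r}(F)$, provided that it has $\tO(n)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the least integer with $2^k\ge(c+2)\log n$.

\paragraph{Splitting}
Every node flips a fair coin. Let $F_0$ consist of all nodes and of those edges whose endpoints got the same outcome. A path of length $2^k$ survives with probability $2^{-2^k}\le n^{-c-2}$, and a forest has at most $n^2$ paths. So with probability at least $1-n^{-c}$, all paths of $F_0$ are shorter than $2^k$. We assume this from now on.

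\paragraph{Layering}
In phase $i=1,\dots,k$, we obtain $F_i$ by peeling $F_{i-1}$ at radius $2^i$. The deleted nodes form \emph{layer} $i$. By Lemma~\ref{lem:peel}~b), $F_k$ is empty, so every node gets a layer.

Phase $i$ starts from the list $\cP_r(F_{i-1})$, where $r=2^{i-1}$. For $i=1$, this list consists of the nodes and of both directions of every edge. The phase takes three steps.
\begin{enumerate}[i)]
\item \emph{Count.} Compute the values $s_{2r}$ in $F_{i-1}$ by Lemma~\ref{lem:double}~a).
\item \emph{Peel.} Orient the edges and delete the nodes of out-degree at most one. Every listed path looks up its nodes and is discarded if one of them was deleted. This leaves $\cP_r(F_i)$.
\item \emph{Gather.} List $\cP_{2r}(F_i)$ by Lemma~\ref{lem:double}~b). The lemma applies because, by Lemma~\ref{lem:peel}~a), this set has at most $2(2r+1)n=O(n\log n)$ elements.
\end{enumerate}

\paragraph{Coloring}
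Consider the subgraph of $F_0$ induced by layer $i$, oriented as in phase $i$. It is a forest with out-degrees at most one, so each of its trees is oriented toward a root. We compute all depths by pointer jumping. Node $v$ holds a pair $(a(v),d(v))$, initially its parent and $1$, or itself and $0$ if it is a root. In each step, it replaces the pair by $\big(a(a(v)),\,d(v)+d(a(v))\big)$. All depths are below $2^k$, so after $k$ steps $d(v)$ is the depth of $v$.

Color each node by its coin, its layer, and the parity of its depth. If two neighbors in the input forest agree in coin and layer, then one is the parent of the other, and their parities differ. Hence this is a proper coloring with at most $4k$ colors.

\paragraph{Greedy Selection}
Go through the colors, one per step, and mark every node of the current color that has no marked neighbor. The marked nodes form an $\mis$. In total we used $O(k)$ steps, which is $O(\frac1\eps\log\log n)$ rounds.
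\end{proof}

\section{Peeling}\label{sec:peel}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
a) For the analysis only, root every tree of $F$ arbitrarily. A node $u$ of $F'$ has at least two outgoing edges in $F$, so $u\to v$ for some child $v=v_u$ of $u$. Consider the paths of $\cP_r(F)$ that start at $u$. Those that avoid $v$ number $s_r(v,u)\le s_r(u,v)$. Those that continue to $v$ also number at most $s_r(u,v)$, as we see by dropping their first node. Therefore
\[
|\cP_r(F')|\le 2\sum_{u\in V(F')}s_r(u,v_u).
\]
A node counted by $s_r(u,v_u)$ has $u$ among its $r+1$ nearest proper ancestors. So every node of $F$ is counted at most $r+1$ times in the sum.

b) This is the classical centroid argument. Here $s_r(u,v)$ is the size of the whole side of $v$, so $u\to v$ implies that this side contains at least half of the nodes of the tree. Two outgoing edges of $u$ would give two disjoint such sides, neither containing $u$, which is impossible.
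\end{proof}

\section{Counting and Gathering Paths}\label{sec:double}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
We define the set $C(P)$ of \emph{continuations} of a path $P\in\cP_r(F)$. If $|P|=r$ and $P$ ends with the nodes $x,y$, then $C(P)=\cP_r(x,y)$. If $|P|<r$, the only continuation is the path of length $0$ at the last node of $P$. In a forest, a walk that never immediately reverses an edge is a path. Hence
\begin{equation}\label{eq:concat}
\text{the concatenations $PQ$ with $P\in\cP_r(F)$ and $Q\in C(P)$ list $\cP_{2r}(F)$ without repetition.}
\end{equation}
A path starting at $v$ can contain a neighbor $u$ of $v$ only as its second node. So $PQ\in\cP_{2r}(u,v)$ if and only if $P\in\cP_r(u,v)$, which gives
\begin{equation}\label{eq:count}
s_{2r}(u,v)=\sum_{P\in\cP_r(u,v)}|C(P)|.
\end{equation}

Sort $\cP_r(F)$ lexicographically and number its entries. The paths starting with $v$ form an interval, those starting with $v,u$ form a subinterval, and $\cP_r(u,v)$ is the difference of the two. By looking up the ends of two such intervals, each $P$ of length $r$ learns how many continuations it has and where they are stored. Now compute the prefix sums of the numbers $|C(P)|$. By \eqref{eq:concat}, they are at most $n^2$.

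a) By \eqref{eq:count}, each value $s_{2r}(u,v)$ is obtained by looking up four of these prefix sums.

b) The same prefix sums number the pairs $(P,Q)$ in \eqref{eq:concat} from $1$ to $|\cP_{2r}(F)|$. Create one record per number, spread evenly over the machines. Each record looks up its $P$ among the prefix sums, computes from its offset where its $Q$ is stored (if $|P|=r$), looks up $Q$, and stores $PQ$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Deterministic Variant in Linear Space}\label{sec:det}

The coins only served to make $F_k$ empty. Without them, we can treat $F_k$ as one more layer, by giving less weight to long paths.

\begin{claim}\label{clm:weights}
Let $F$ be a forest with at most $2^r$ nodes, and let $w(u,v)=\sum_{P\in\cP_r(u,v)}2^{-|P|}$. If each edge is oriented as $u\to v$ so that $w(u,v)\ge w(v,u)$, then all out-degrees are at most two.
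\end{claim}

\begin{proof}
Suppose that $u$ points to $v_1,v_2,v_3$, where $w(u,v_3)$ is the smallest of the three values $w(u,v_j)$. Putting $u$ in front of a path of $\cP_r(u,v_1)\cup\cP_r(u,v_2)$ halves its weight and yields a path of $\cP_r(v_3,u)$, unless its length was $r$. The exceptions end in distinct nodes, so their total weight is at most $1$. The set $\cP_r(v_3,u)$ also contains the single node $u$, which has weight $1$. Thus
\[
w(v_3,u)\ge 1+\tfrac12\big(w(u,v_1)+w(u,v_2)-1\big)>w(u,v_3),
\]
contradicting $u\to v_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $k=\lceil\log\log n\rceil$. First, $2k$ times in a row, delete all nodes of degree at most two and make them a layer, oriented arbitrarily. A forest has at least as many leaves as nodes of degree three or more, so the remaining forest $F_0$ has $n'\le n/\log^2 n$ nodes.

Next, run the $k$ phases of Section~\ref{sec:overview} on $F_0$. By Lemma~\ref{lem:peel}~a), the lists of paths take $O(n'\log^2n)=O(n)$ words. A machine with $\Theta(n^\eps)$ words holds $\Omega(n^{\eps}/\log n)$ records, so by Fact~\ref{fact:sort} a step takes $O(1)$ rounds on $O(n^{1-\eps})$ machines.

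Finally, make $F_k$ the last layer and orient it by Claim~\ref{clm:weights} with $r=2^k$. The list $\cP_r(F_k)$ is available. The values $w(u,v)$ have $O(\log n)$ bits and are computed like the sums in \eqref{eq:count}.

We now have $O(\log\log n)$ layers, each oriented with out-degrees at most two. Within the layers, the first outgoing edges of all nodes form a rooted forest, and so do the second ones. The Cole--Vishkin algorithm \cite{CV86,GPS88} properly $6$-colors a rooted forest in $O(\log^*n)$ iterations, in each of which a node reads only the color of its parent. The layer of a node together with its two colors gives a proper $O(\log\log n)$-coloring of the input, and greedy selection finishes as before.
\end{proof}

\section{Open Questions}

\paragraph{Sparse Graphs}
The bound of $O(\log\log n)$ rounds is known for all graphs of bounded arboricity \cite{GGJ20}. Our charging argument uses that a node has at most one ancestor at each distance, which fails in such graphs.
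\begin{enumerate}
\item[P1] \emph{Is there a similar peeling rule for graphs of bounded arboricity?}
\end{enumerate}

\paragraph{Fewer Colors}
We use fresh colors for every layer. This is harmless for $\mis$, but it does not give the $3$-coloring of \cite{GLM23}.
\begin{enumerate}
\item[P2] \emph{Is there an equally short proof that forests can be $3$-colored in $O(\log\log n)$ rounds?}
\end{enumerate}

\end{document}
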